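\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A wave packet proof of the propagation of singularities
for Schr\"odinger equations with Dollard modifiers%
\footnote{Mathematics Subject Classification: 35A18, 35B65, 35P25, 35Q41.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horie and Nakamura characterized the wave front set of solutions to
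Schr\"odinger equations with long range perturbations of decay rate $\mu>1/2$,
in terms of a Dollard modifier and the classical scattering map. We give a short
proof of their theorem under the same assumptions. It follows wave packets along
classical trajectories, and needs neither pseudodifferential calculus nor an
Egorov type construction. The point is that, at frequency $1/h$, the quadratic
approximation of the Hamiltonian has total error $O(h^{\mu-1/2})$ over the whole
evolution. The modifier is never commuted with the Hamiltonian: it is applied
once, at the final time.
\end{abstract}

\section{Introduction}

Let $d\geq1$ and $D=-i\pa_x$. We study the operator
\[
H=\frac12 D\cdot a(x)D+V(x)\quad\text{on }L^2(\re^d),
\]
whose coefficients are subject to the following condition.

\begin{ass}\label{A}
The matrix $a(x)$ is real, symmetric and positive definite, $V(x)$ is real, and
both are smooth. For some $\mu>0$ and every multi-index $\alpha$,
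\[
|\pa^\alpha(a(x)-I)|\leq C_\alpha\jap{x}^{-\mu-|\alpha|},\qquad
|\pa^\alpha V(x)|\leq C_\alpha\jap{x}^{2-\mu-|\alpha|}.
\]
\end{ass}

As usual, $H$ stands for the unique self-adjoint extension from
$C_0^\infty(\re^d)$. Its domain contains the Schwartz space $\cS$. Put
\[
k(x,\xi)=\frac12\,\xi\cdot a(x)\xi,\qquad
\Omega=\re^d\times(\re^d\setminus\{0\}).
\]
Since $k$ is conserved and comparable to $|\xi|^2$, its Hamilton flow
$\exp(sH_k)$ is complete and preserves $\Omega$. The other two hypotheses are
nontrapping and a lower bound on the decay rate.

\begin{ass}\label{B}
Every trajectory $(x(s),\xi(s))$ of $\exp(sH_k)$ in $\Omega$ satisfies
$|x(s)|\to\infty$ as $s\to\pm\infty$.
\end{ass}

\begin{ass}\label{C}
Assumption~\ref{A} holds with $\mu>1/2$, and $V=V^{(L)}+V^{(S)}$ with real smooth
terms such that, for some $\nu>1$ and every $\alpha$,
\[
|\pa^\alpha V^{(L)}(x)|\leq C_\alpha\jap{x}^{2-\mu-|\alpha|},\qquad
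|\pa^\alpha V^{(S)}(x)|\leq C_\alpha\jap{x}^{2-\nu-|\alpha|}.
\]
\end{ass}

The Dollard phases with and without the potential are
\[
\Phi(t,\xi)=\int_0^t\bigl(k(s\xi,\xi)+V^{(L)}(s\xi)\bigr)ds,\qquad
\Psi(t,\xi)=\int_0^tk(s\xi,\xi)\,ds .
\]
The next two statements are Proposition~1 and Theorem~2 of Horie and
Nakamura~\cite{HN}. The purpose of this note is to give a simpler proof of them.

\begin{prop}\label{prop1}
Under Assumptions~\ref{B} and~\ref{C}, let $\rho\in\Omega$ and
$(x(s),\xi(s))=\exp(sH_k)\rho$. Then the limits
\[
S_\pm(\rho)=\lim_{s\to\pm\infty}\bigl(x(s)-\pa_\xi\Psi(s,\xi(s)),\ \xi(s)\bigr)
\]
exist, and $S_\pm$ are diffeomorphisms of $\Omega$.
\end{prop}

The classical wave maps of \cite{HN} are $W^{cl}_\pm=S_\pm^{-1}$.

\begin{thm}\label{main}
Under Assumptions~\ref{B} and~\ref{C}, every $u\in L^2(\re^d)$ satisfies
\[
\WF\bigl(e^{i\Phi(t,D)}e^{-itH}u\bigr)=S_\pm(\WF(u)),\qquad \pm t>0 .
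\]
\end{thm}

Applying the theorem at time $-t$ to the function $e^{-itH}u$ gives the
singularities of the solution itself.

\begin{cor}
For $\pm t>0$ we have
$\WF(e^{-itH}u)=W^{cl}_\mp\bigl(\WF(e^{i\Phi(-t,D)}u)\bigr)$.
\end{cor}

Here is the idea of the proof. At frequency $1/h$ the natural time variable is
$s=t/h$. A wave packet of initial width $\sqrt h$ has at time $s$ width about
$\sqrt h\jap{s}$, and lies at distance about $\jap{s}$ from the origin. There the
coefficients vary on the scale $\jap{s}$, so the relative width of the packet
remains $\sqrt h$. Replacing the Hamiltonian by its second order Taylor
polynomial at the center of the packet therefore costs
\begin{equation}\label{gain}
\int_0^{t/h}h^{-1}\cdot h^{3/2}\jap{s}^{-\mu}\,ds=O(h^{\mu-1/2})
\end{equation}
if $\mu<1$. For $\mu>1/2$ this is a positive power of $h$. The error is again a
wave packet on the same trajectory, so the gain can be iterated.

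\smallskip
Characterizations of $\WF(e^{-itH}u)$ by the initial state go back, for variable
coefficients, to Hassell and Wunsch~\cite{HW} and Nakamura~\cite{Na1}. The range
$\mu>0$ was treated in \cite{Na2} with a solution of the Hamilton--Jacobi equation
in place of $\Phi$; see \cite{MNS} for the analytic category. The proof in
\cite{HN} follows \cite{Na2}. It shows that
$e^{i\Phi(t,D)}He^{-i\Phi(t,D)}$ is a pseudodifferential operator, and then solves a
Heisenberg equation to all orders, using bounds on all derivatives of the
classical flow. The Heisenberg equation is also the basis of the recent work of
Fujii and Ito~\cite{FI} on space-time singularities. Neither step occurs below,
and our quantum argument uses only the flow and its first derivative.

The tools we use instead are known. The quadratic approximation along a
trajectory is due to Hepp~\cite{He} and Hagedorn~\cite{Ha}, and we use it in the
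metaplectic form of Combescure and Robert~\cite{CR}. It was applied to short range
scattering in, e.g., \cite{HJ}. The description of the wave front set by wave
packets is that of Folland~\cite{Fo} and Kato, Kobayashi and Ito~\cite{KKI}. The
closest arguments to ours are by Kato and Ito~\cite{KI}, who treat $a=I$ by an
induction on the decay rate over all Schwartz windows, and by Kato, Ogawa and
Yoneyama~\cite{KOY}, who consider variable coefficients with $\mu>1$. We borrow
this induction. Their windows evolve freely, and in \cite{KOY} the remaining
quadratic terms are handled by an infinite series. Our windows follow the
linearized flow, which removes these terms and leads to \eqref{gain}.

The Hamiltonian $\ell_h$ of Section~2 and the estimates in Lemma~\ref{ell} are
rescaled versions of those in \cite[Section~2]{HN}. We reprove them, and deduce
all the other classical facts from them by treating $s=\infty$ as an ordinary
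time. No result of \cite{HN} or \cite{Na2} is assumed. Beyond basic analysis we
quote two textbook facts, each stated where it is used: the dependence of
solutions of ODEs on data and parameters, and the solution of the Schr\"odinger
equation with a quadratic Hamiltonian.

\smallskip
Section~2 deals with the classical flow and proves Proposition~\ref{prop1}.
Section~3 contains two elementary lemmas on wave packets, and
Theorem~\ref{main} is proved in Section~4.

\smallskip
We write $\jap{x}=(1+|x|^2)^{1/2}$, and $\norm{\cdot}$, $(\cdot,\cdot)$ for the norm
and the inner product of $L^2(\re^d)$. The relation $A\asymp B$ means that $A/B$ is
bounded above and below by positive constants, and $O(h^\infty)$ means $O(h^N)$ for
every $N$. After decreasing $\mu$ we may assume
\[
1/2<\mu<1,\qquad 2\mu\leq\nu .
\]
We also fix $t>0$, which is no loss of generality. Indeed, let
$\iota(x,\xi)=(x,-\xi)$ and $U(t)=e^{i\Phi(t,D)}e^{-itH}$. Since
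$\Phi(-t,\xi)=-\Phi(t,-\xi)$, and likewise for $\Psi$, we have
$U(-t)u=\overline{U(t)\bar u}$ and $S_-=\iota S_+\iota$, while
$\WF(\bar u)=\iota\WF(u)$.

\section{The classical flow at high energy}

For $0\leq h\leq1$ put
\[
p_h=k+h^2V,\qquad p_h^{(L)}=k+h^2V^{(L)},\qquad
\Phi_h(s,\xi)=\int_0^sp_h^{(L)}(\sigma\xi,\xi)\,d\sigma .
\]
Then $\Phi_0=\Psi$, and for $h>0$
\begin{equation}\label{scale}
\Phi(t,\xi/h)=h^{-1}\Phi_h(t/h,\xi).
\end{equation}
The substitution $x=z+\pa_\xi\Phi_h(s,\xi)$ turns Hamilton's equations for $p_h$
into those for
\[
\ell_h(s,z,\xi)=p_h\bigl(z+\pa_\xi\Phi_h(s,\xi),\xi\bigr)-p_h^{(L)}(s\xi,\xi).
\]
In fact $\dot\xi=-\pa_xp_h=-\pa_z\ell_h$ and
$\dot z=\pa_\xi p_h+(\pa_\xi^2\Phi_h)\pa_xp_h-\pa_\xi\pa_s\Phi_h=\pa_\xi\ell_h$.

\begin{lem}\label{ell}
Let $\kappa\geq1$. If $s\geq0$, $hs\leq t$, $\kappa^{-1}\leq|\xi|\leq\kappa$ and
$|z|\leq\kappa\jap{s}^{1-\mu}$, then for every $\alpha$
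\[
\bigl|\pa_\xi^\alpha\bigl(\Phi_h(s,\xi)-\tfrac s2|\xi|^2\bigr)\bigr|
\leq C_{\alpha\kappa}\jap{s}^{1-\mu},\qquad
|\pa_{z,\xi}^\alpha\ell_h(s,z,\xi)|\leq C_{\alpha\kappa}\jap{s}^{-2\mu}.
\]
\end{lem}

\begin{proof}
Let $b=p_h^{(L)}-|\xi|^2/2$. As $h\jap{s}\leq1+t$, wherever $\jap{x}\asymp\jap{s}$
we have
\[
|\pa_x^\alpha\pa_\xi^\beta b|\leq C\jap{s}^{-\mu-|\alpha|},\qquad
|h^2\pa_x^\alpha V^{(S)}|\leq C\jap{s}^{-2\mu-|\alpha|}.
\]
Call a function $X(z,\xi)$ admissible if $\jap{X}\asymp\jap{s}$ and all its
derivatives are $O(\jap{s})$. By the chain rule, $b(X,\xi)$, $(\pa_xb)(X,\xi)$ and
$h^2V^{(S)}(X)$ are then $O(\jap{s}^{-\mu})$, $O(\jap{s}^{-1-\mu})$ and
$O(\jap{s}^{-2\mu})$ respectively, with all their derivatives. Taking $X=s\xi$ and
integrating in $s$ gives the first estimate. Hence $w=z+\pa_\xi\Phi_h-s\xi$ is
$O(\jap{s}^{1-\mu})$ with all its derivatives, and $s\xi+\theta w$ is admissible
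uniformly in $\theta\in[0,1]$. The second estimate now follows from
\[
\ell_h=\int_0^1w\cdot(\pa_xb)(s\xi+\theta w,\xi)\,d\theta+h^2V^{(S)}(s\xi+w).
\qedhere
\]
\end{proof}

Consider on $\Omega$ the Hamilton vector field of $\ell_{\min(h,t/s)}(s,\cdot)$.
This is the field of $\ell_h$ when $hs\leq t$; the minimum only serves to define
it for all $s\geq0$. Change the time to $\tau=(1+s)^{-\gamma}$, where
$0<\gamma<2\mu-1$. By Lemma~\ref{ell}, the new field and its derivatives in
$(z,\xi)$ are locally $O(\jap{s}^{1+\gamma-2\mu})$. Extended by zero to $\tau=0$,
they are therefore continuous in $(h,\tau,z,\xi)\in[0,1]^2\times\Omega$.

So $s=\infty$ is an ordinary time, and the standard theory of ODEs
\cite[Chapter~V]{Hart} applies. It says that solutions exist locally and are
unique, and that the value $\Sigma_h(s,s')\rho$ at time $s$ of the solution equal to
$\rho$ at time $s'$ has the following property.
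\begin{equation}\label{ode}
\parbox{0.85\textwidth}{The map $(h,s,s',\rho)\mapsto\Sigma_h(s,s')\rho$ is defined
on a relatively open subset of $[0,1]\times[0,\infty]^2\times\Omega$, and is
continuous there together with all its derivatives in $\rho$.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Let $h=0$. Along a trajectory of $k$ in $\Omega$ we have $|\xi|\asymp1$, and by
Assumption~\ref{B}
\[
\frac{d}{ds}(x\cdot\xi)=2k-x\cdot\pa_xk\longrightarrow2k>0\qquad(s\to\infty).
\]
Hence $\jap{x}\geq c\jap{s}$ for $s\geq0$, and
\[
\frac{d}{ds}(x-s\xi)=(a(x)-I)\xi+s\,\pa_xk=O(\jap{s}^{-\mu}).
\]
Thus $x-s\xi$ is $O(\jap{s}^{1-\mu})$, and by Lemma~\ref{ell} so is $z$. The same
lemma then shows that $\dot z$ and $\dot\xi$ are $O(\jap{s}^{-2\mu})$, so $(z,\xi)$ has a
limit in $\Omega$. This means that $S_+=\Sigma_0(\infty,0)$ is defined on all of
$\Omega$.

Conversely, a solution with given value at $s=\infty$ reaches some finite time by
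local existence, and then reaches $s=0$ because the flow of $k$ is complete. So
$\Sigma_0(0,\infty)$ is also defined on all of $\Omega$. The two maps are inverse to
each other, and smooth by \eqref{ode}.
\end{proof}

For $h>0$ and $\rho\in\Omega$, let $\rho(s)=(x(s),\xi(s))$ be the trajectory of
$p_h$ with $\rho(0)=\rho$, and let $z(s)=x(s)-\pa_\xi\Phi_h(s,\xi(s))$. We put
\[
G(s)=\frac{\pa(z(s),\xi(s))}{\pa\rho},\qquad S_h(\rho)=(z(t/h),\xi(t/h)).
\]

\begin{lem}\label{flow}
Let $K\subset\Omega$ be compact. For some $h_0>0$, uniformly in
\begin{equation}\label{range}
0<h\leq h_0,\qquad\rho\in K,\qquad0\leq s\leq t/h,
\end{equation}
the point $(z(s),\xi(s))$ stays in a compact subset of $\Omega$, $G(s)$ is bounded,
and $\jap{x(s)}\asymp\jap{s}$. As $h\to0$, $S_h\to S_+$ uniformly on $K$. If $K$ is a
neighborhood of $\rho_0$, then $S_h(K)$ contains a fixed neighborhood of
$S_+(\rho_0)$ for all small $h$.
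\end{lem}

\begin{proof}
The open set in \eqref{ode} contains the compact set
$\{0\}\times[0,\infty]\times\{0\}\times K$, hence also
$[0,h_0]\times[0,\infty]\times\{0\}\times K$ for some $h_0>0$. Continuity on the
latter set gives the bounds on $(z,\xi)$ and $G$, and the convergence of
$S_h=\Sigma_h(t/h,0)$. By Lemma~\ref{ell}, $x(s)=s\xi(s)+O(\jap{s}^{1-\mu})$, so
$\jap{x(s)}\asymp\jap{s}$. Finally, take a compact neighborhood $K'$ of
$S_+(\rho_0)$ with $S_+^{-1}(K')$ in the interior of $K$. By \eqref{ode},
$\Sigma_h(0,t/h)\to S_+^{-1}$ uniformly on $K'$. For small $h$ this map therefore
sends $K'$ into $K$, that is, $K'\subset S_h(K)$.
\end{proof}

\section{Wave packets and the wave front set}

For $\rho=(x,\xi)$ and $0<h\leq1$ we define a unitary operator by
\[
(T_\rho f)(x')=h^{-d/4}e^{i\xi\cdot(x'-x)/h}f\Bigl(\frac{x'-x}{\sqrt h}\Bigr).
\]
The variable of the window $f$ is called $y$, and $D$ acting on $f$ is $-i\pa_y$.
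Conjugation by $T_\rho$ turns the position operator into $x+\sqrt h\,y$, and $hD$
into $\xi+\sqrt h\,D$.

We deal with families depending on $h$ and other parameters, and all bounds are
meant to be uniform in the parameters. Recall that a set $\cB\subset\cS$ is bounded
if each seminorm $\norm{y^\alpha D^\beta f}$ is bounded on it. We say that
\begin{itemize}
\item a family of smooth functions $\phi$ is \emph{moderate} if
$|\pa^\alpha\phi(y)|\leq C_\alpha\jap{y}^{m_\alpha}$ for every $\alpha$;
\item a family of operators on $\cS$ is \emph{tame} if the images of any bounded
set lie in one bounded set;
\item a family $v$ in $L^2$ is \emph{negligible} if
$|v|_{\cB}:=\sup_{f\in\cB}|(v,f)|=O(h^\infty)$ for every bounded $\cB\subset\cS$.
\end{itemize}
Sums and products of tame families are tame. Linear combinations of the $y_j$ and
$D_j$ with bounded coefficients are tame, and so is $\phi(D)$ for moderate $\phi$.
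If $A$ is unitary and tame and $v$ is negligible, then $A^*v$ is negligible.

\begin{lem}\label{wf}
Let $u\in L^2(\re^d)$.
\begin{enumerate}
\item[\rm(i)] If $K\subset\Omega\setminus\WF(u)$ is compact, the family
$T_\rho^*u$, $\rho\in K$, is negligible.
\item[\rm(ii)] If $T_\rho^*u$ is negligible for $\rho$ in a neighborhood of
$\rho_0\in\Omega$, then $\rho_0\notin\WF(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By compactness it suffices to consider $\rho=(x,\xi)$ close to a point
$(x_0,\xi_0)\notin\WF(u)$. Take $\chi\in C_0^\infty$, equal to $1$ near $x_0$, such
that $\widehat{\chi u}$ decreases rapidly in a cone around $\xi_0$. Let $f$ range
over a bounded set and fix a small $\varepsilon>0$. The $L^2$ norm of $T_\rho f$
outside the ball $|x'-x|\leq\varepsilon$ is $O(h^\infty)$, and so is that of
$\widehat{T_\rho f}(\eta)$ outside the ball $|h\eta-\xi|\leq\varepsilon$. On the
second ball $\widehat{\chi u}=O(h^\infty)$. By Plancherel's theorem,
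$(u,T_\rho f)=(\chi u,T_\rho f)+O(h^\infty)=O(h^\infty)$.

(ii) Let $\rho_0=(x_0,\xi_0)$. Take real $f,\chi\in C_0^\infty$ with $\int f=1$,
$\chi(x_0)=1$ and $\chi$ supported close to $x_0$. The windows
$f_x(y)=\chi(x+\sqrt h\,y)f(y)$ form a bounded set, and vanish unless $x$ is within
$O(\sqrt h)$ of the support of $\chi$. Moreover,
\[
\chi(x')e^{i\xi\cdot x'/h}
=h^{-d/4}\int e^{i\xi\cdot x/h}\,(T_{(x,\xi)}f_x)(x')\,dx .
\]
Pairing with $u$ gives $\widehat{\chi u}(\xi/h)=O(h^\infty)$, uniformly for $\xi$
near $\xi_0$.
\end{proof}

The second lemma says that Taylor remainders on the scale $\sqrt h$ are governed
by local bounds.

\begin{lem}\label{taylor}
Let $j\geq1$ and $c>0$. Let $g$ be a family of smooth functions such that, for
all $|\alpha|\geq j$,
\[
|\pa^\alpha g(w)|\leq C_\alpha\quad(|w|\leq c),\qquad
|\pa^\alpha g(w)|\leq C_\alpha(\jap{w}/h)^{m_\alpha}\quad(w\in\re^d).
\]
Then the family $g_j$ defined by
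\[
g(\sqrt h\,y)=\sum_{|\alpha|<j}\frac{\pa^\alpha g(0)}{\alpha!}(\sqrt h\,y)^\alpha
+h^{j/2}g_j(y)
\]
is moderate.
\end{lem}

\begin{proof}
For $|\alpha|\geq j$ we have $|\pa^\alpha g_j(y)|\leq|(\pa^\alpha g)(\sqrt h\,y)|$.
This is bounded if $\sqrt h|y|\leq c$. Otherwise $1/h\leq|y|^2/c^2$, and it is
bounded by a polynomial in $|y|$. The derivatives of order less than $j$ vanish at
$y=0$, and are estimated by integration.
\end{proof}

\section{Proof of the main theorem}

We fix a compact set $K\subset\Omega$ and let the parameters $(h,\rho,s)$ range
over \eqref{range}. Let $q_s$ be the quadratic term of the Taylor expansion of
$p_h$ at $\rho(s)$. Its Hamilton flow is the linearized flow
$F(s)=\pa\rho(s)/\pa\rho$. Let $Q(s)$ be the differential operator obtained by
substituting $(y,D)$ in $q_s$, with symmetric ordering of the factors.

We use the following fact, valid for any real quadratic form $q_s$ depending
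smoothly on $s$ (\cite[Chapter~3]{CR}, \cite[Chapter~4]{Fo}). There are unitary
operators $M(s)$ mapping $\cS$ onto $\cS$, such that $s\mapsto M(s)f$ is $C^1$ in
$\cS$ for each $f\in\cS$, and
\begin{equation}\label{meta}
i\pa_sM=QM,\qquad M(0)=I,\qquad M^*\binom yDM=F\binom yD .
\end{equation}
In our case, differentiating $x=z+\pa_\xi\Phi_h(s,\xi)$ with respect to $\rho$ gives
\begin{equation}\label{FG}
F=\begin{pmatrix}I&\Gamma\\0&I\end{pmatrix}G,\qquad
\Gamma=\pa_\xi^2\Phi_h(s,\xi(s))=O(\jap{s}),
\end{equation}
by Lemmas~\ref{ell} and~\ref{flow}. Put $Y=y/\jap{s}$. Since $G$ is bounded,
$M^*Y_jM$ and $M^*D_jM$ are linear combinations of $(y,D)$ with bounded
coefficients. In particular they are tame.

\begin{lem}\label{conj}
If $\phi$ is moderate, then $M^*\phi(Y)M$ is tame.
\end{lem}

\begin{proof}
Write $\Lambda_j=M^*Y_jM$ and $\phi(\Lambda)=M^*\phi(Y)M$. For $m$ large,
\[
\norm{\phi(\Lambda)f}\leq C\norm{(1+|Y|^2)^mMf}
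=C\bigl\|\bigl(1+\textstyle\sum_j\Lambda_j^2\bigr)^mf\bigr\| ,
\]
which is bounded when $f$ is bounded in $\cS$. Let $L$ be one of the $y_n$ or $D_n$.
As $MLM^*$ is a linear combination of $(y,D)$, the chain rule gives
\[
L\,\phi(\Lambda)=\phi(\Lambda)L+\sum_j[L,\Lambda_j]\,(\pa_j\phi)(\Lambda),
\]
and the commutators $[L,\Lambda_j]$ are bounded scalars. Each $\pa_j\phi$ is
moderate, so induction on $|\alpha+\beta|$ bounds
$\norm{y^\alpha D^\beta\phi(\Lambda)f}$.
\end{proof}

Our wave packets are the functions $J(s)f$, where
\[
J(s)=e^{i\omega(s)/h}\,T_{\rho(s)}M(s),\qquad
\omega(s)=\int_0^s\bigl(\xi\cdot\dot x-p_h(x,\xi)\bigr)d\sigma .
\]
The operators $J(s)$ are unitary, and $J(0)=T_\rho$.

\begin{lem}\label{packet}
There is a tame family $\tilde R(s)$ such that, for $f\in\cS$,
\[
(\pa_s+ihH)J(s)f=ih^{1/2}\jap{s}^{-\mu}J(s)\tilde R(s)f .
\]
\end{lem}

\begin{proof}
Write $(x,\xi)=\rho(s)$, $T=T_{\rho(s)}$ and
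$P=\pa_xp_h(x,\xi)\cdot y+\pa_\xi p_h(x,\xi)\cdot D$. Differentiating the formula for
$T$ and using Hamilton's equations, we find
\begin{equation}\label{dT}
T^*(ih\,\pa_sT)=\xi\cdot\dot x+\sqrt h\,(\dot x\cdot D-\dot\xi\cdot y)
=\xi\cdot\dot x+\sqrt h\,P .
\end{equation}
On the other hand, with $\tilde a=a(x+\sqrt h\,y)$,
\begin{equation}\label{THT}
T^*h^2HT=\frac12\xi\cdot\tilde a\xi
+\frac{\sqrt h}2(\xi\cdot\tilde aD+D\cdot\tilde a\xi)
+\frac h2D\cdot\tilde aD+h^2V(x+\sqrt h\,y).
\end{equation}

We apply Lemma~\ref{taylor} to the functions
\[
\jap{s}^\mu a(x+\jap{s}w)\quad(j=1,2,3),\qquad
\jap{s}^\mu h^2V(x+\jap{s}w)\quad(j=3)
\]
of $w$, and call the moderate remainders $a_1,a_2,a_3$ and $V_3$. The local
hypothesis of the lemma holds by Assumption~\ref{A}, because $h\jap{s}\leq1+t$ and,
by Lemma~\ref{flow}, $\jap{x+\jap{s}w}\asymp\jap{s}$ for $|w|\leq c$ with $c$ small.
The global hypothesis holds because $\jap{s}\leq C/h$. Thus $\tilde a$ equals its
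Taylor polynomial in $y$ of degree $j-1$ plus $h^{j/2}\jap{s}^{-\mu}a_j(Y)$, and
similarly for the potential.

Using $j=3,2,1,3$ in the four terms of \eqref{THT}, we obtain
\begin{equation}\label{exp}
T^*h^2HT=p_h(x,\xi)+\sqrt h\,P+hQ+h^{3/2}\jap{s}^{-\mu}R,
\end{equation}
where
\[
R=\frac12\Bigl(\xi\cdot a_3(Y)\xi+\xi\cdot a_2(Y)D+D\cdot a_2(Y)\xi
+D\cdot a_1(Y)D\Bigr)+V_3(Y).
\]
The family $\tilde R=M^*RM$ is tame by Lemma~\ref{conj} and the tameness of
$M^*D_jM$. By \eqref{meta}, \eqref{dT}, \eqref{exp} and the choice of $\omega$, all
terms but the last cancel in $(ih\pa_s-h^2H)Jf$, which therefore equals
$-h^{3/2}\jap{s}^{-\mu}J\tilde Rf$. It remains to divide by $ih$.
\end{proof}

Now let $u\in L^2(\re^d)$ and put $v(s)=J(s)^*e^{-ishH}u$.

\begin{lem}\label{iterate}
The family $v(0)$ is negligible if and only if $v(t/h)$ is negligible.
\end{lem}

\begin{proof}
We have $(v(s),f)=(u,e^{ishH}J(s)f)$, and $J(s)f$ is $C^1$ in $\cS$. So
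Lemma~\ref{packet} gives
\[
\Bigl|\frac d{ds}(v(s),f)\Bigr|=h^{1/2}\jap{s}^{-\mu}\,|(v(s),\tilde R(s)f)| .
\]
For a bounded set $\cB\subset\cS$, let $m_{\cB}(h)=\sup_{\rho,s}|v(s)|_{\cB}$, and let
$\cB'$ be a bounded set containing all the sets $\tilde R(s)\cB$. Suppose that $v$ is
negligible at one end of the interval $[0,t/h]$. Integrating from that end and
using \eqref{gain}, we get
\[
m_{\cB}(h)\leq O(h^\infty)+Ch^{\mu-1/2}\,m_{\cB'}(h).
\]
Since $\norm{v(s)}=\norm{u}$, we know that $m_{\cB}=O(1)$ for every $\cB$. By
induction, $m_{\cB}=O(h^{n(\mu-1/2)})$ for every $n$ and every $\cB$. Hence $v$ is
negligible on the whole interval.
\end{proof}

At the final time, the modifier moves the packet to $S_h(\rho)$ and undoes its
spreading.

\begin{lem}\label{modifier}
We have $e^{i\Phi(t,D)}J(t/h)=T_{S_h(\rho)}A$, where $A$ is unitary and both $A$ and
$A^*$ are tame.
\end{lem}

\begin{proof}
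All quantities are taken at $s=t/h$. By \eqref{scale},
\[
e^{i\Phi(t,D)}T_{(x,\xi)}
=T_{(x,\xi)}\exp\bigl(ih^{-1}\Phi_h(s,\xi+\sqrt h\,D)\bigr).
\]
Lemma~\ref{taylor} applies with $j=3$ to $g(w)=h^{1-\mu}\Phi_h(s,\xi+w)$. The local
hypothesis follows from Lemma~\ref{ell}, and the global one from the definition of
$\Phi_h$. Since $\pa_\xi\Phi_h(s,\xi)=x-z$, this gives
\[
h^{-1}\Phi_h(s,\xi+\sqrt h\,\eta)=h^{-1}\Phi_h(s,\xi)+\frac{(x-z)\cdot\eta}{\sqrt h}
+\frac12\eta\cdot\Gamma\eta+r(\eta),
\]
where $r=h^{\mu-1/2}g_3$ is real and moderate. The linear term generates a
translation, which turns $T_{(x,\xi)}$ into $T_{(z,\xi)}=T_{S_h(\rho)}$ up to a
constant of modulus one. So, up to such a constant,
\[
A=e^{ir(D)}M_0,\qquad M_0=e^{iD\cdot\Gamma D/2}M .
\]
The functions $e^{\pm ir}$ are moderate, so $e^{\pm ir(D)}$ are tame. Next,
$e^{-iD\cdot\Gamma D/2}\,y\,e^{iD\cdot\Gamma D/2}=y-\Gamma D$, so \eqref{meta} and
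\eqref{FG} give
\[
M_0^*\binom yDM_0=G\binom yD,\qquad M_0\binom yDM_0^*=G^{-1}\binom yD .
\]
Both $G$ and $G^{-1}$ are bounded, as $\det G=\det F=1$. Hence
$\norm{y^\alpha D^\beta M_0f}$ and $\norm{y^\alpha D^\beta M_0^*f}$ are norms of
polynomials in $(y,D)$ with bounded coefficients applied to $f$. Thus $M_0$ and
$M_0^*$ are tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\tilde u=e^{i\Phi(t,D)}e^{-itH}u$. We have $v(0)=T_\rho^*u$, and
$v(t/h)=A^*T_{S_h(\rho)}^*\tilde u$ by Lemma~\ref{modifier}. So Lemma~\ref{iterate}
shows that, with $\rho$ ranging over any compact set $K\subset\Omega$,
\begin{equation}\label{equiv}
T_\rho^*u\ \text{ is negligible}\quad\Longleftrightarrow\quad
T_{S_h(\rho)}^*\tilde u\ \text{ is negligible}.
\end{equation}

Let $\rho_0\in\Omega\setminus\WF(u)$, and take for $K$ a compact neighborhood of
$\rho_0$ disjoint from $\WF(u)$. Both sides of \eqref{equiv} hold by
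Lemma~\ref{wf}(i). By Lemma~\ref{flow}, $S_h(K)$ contains a fixed neighborhood of
$S_+(\rho_0)$, so $S_+(\rho_0)\notin\WF(\tilde u)$ by Lemma~\ref{wf}(ii).

Conversely, let $S_+(\rho_0)\notin\WF(\tilde u)$, and take for $K$ a small compact
neighborhood of $\rho_0$. By Lemma~\ref{flow}, for small $h$ the sets $S_h(K)$ lie in
a fixed compact subset of $\Omega\setminus\WF(\tilde u)$. Again both sides of
\eqref{equiv} hold by Lemma~\ref{wf}(i), and $\rho_0\notin\WF(u)$ by
Lemma~\ref{wf}(ii).

Since $S_+$ is a bijection of $\Omega$, we conclude that
$\WF(\tilde u)=S_+(\WF(u))$.
\end{proof}

\begin{rem}
Assumption~\ref{B} was used only to show that $\Sigma_0(\infty,0)$ is defined on all
of $\Omega$. Without it, the domain of this map is the open set $\Omega_+$ of points
with $|x(s)|\to\infty$ as $s\to+\infty$. The same proof, with $K\subset\Omega_+$,
then gives $\WF(\tilde u)=S_+(\WF(u)\cap\Omega_+)$. This is the local form of the
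theorem indicated in \cite[Remark~1]{HN}.
\end{rem}

\end{document}
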